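\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIb}{{\mathcal C}^\infty_{\rm b}}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Resolvent asymptotics at the boundary of the pseudospectrum]
{Resolvent asymptotics at the boundary of the semi-classical pseudospectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines the norm of the resolvent of a non-self-adjoint
semi-classical operator near the boundary of its pseudospectrum. Dencker,
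Sj\"ostrand and Zworski \cite{DSZ} bounded that norm at boundary points of finite
type. We replace their bound by an asymptotic formula, valid in every dimension
and without the finite type assumption.

Schr\"odinger operators with an absorbing potential give the simplest instance.
We write $\CIb$ for the functions which are bounded with all their derivatives.

\begin{thm}\label{t1}
Let $0\le V\in\CIb(\RR^n)$ and $\liminf_{x\to\infty}V(x)>0$. Suppose that
$V^{-1}(0)$ is non-empty and contains no line segment. Then for $E>0$, as $h\to0$,
\[
\|(-h^2\Delta+iV-E)^{-1}\|=(1+o(1))\sup_{x,\ |\xi|^2=E}
\|(h\partial_t+V(x+2t\xi))^{-1}\|_{L^2(\RR)\to L^2(\RR)}\,.
\]
\end{thm}

For $V=\exp(-|x|^{-a})$, $a>0$, the extremal operator on the right rescales in the
limit to the Volterra operator, and the norm is asymptotic to
$2\pi^{-1}E^{-1/2}h^{-1}(\log\frac1h)^{-1/a}$.

In general we consider
\[
P=(p+hp_1)^w(x,hD)\,,\qquad p\in\CIb(T^*\RR^n)\,,
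\]
with $p_1(\cdot\,;h)$ bounded in $\CIb$. By the \emph{analytic case} we mean that
$p$ and $p_1$ are holomorphic and uniformly bounded in a fixed tubular
neighbourhood of $\RR^{2n}$. Let $\Sigma(p)$ be the closure of the range of $p$,
and $\Sigma_\infty(p)$ the set of its limit values at infinity. We assume
throughout that
\begin{equation}\label{prin}
z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)\,,\qquad
dp\ne0\ \text{ on }\ K=p^{-1}(z_0)\,.
\end{equation}
By Lemma \ref{l:mult} there is $q\in\CIb$ such that
\begin{equation}\label{mult}
|q|=1\,,\qquad q(p-z_0)=f+ig\,,\qquad f\ge0\,,\quad g\text{ real}.
\end{equation}
We fix any such $q$. An integral curve $\gamma:\RR\to g^{-1}(0)$ of the Hamilton
field $H_g$ will be called a \emph{bicharacteristic}, and its restriction to a
compact interval an \emph{arc}. Along it $f=|p-z_0|$. Our dynamical condition is
\begin{equation}\label{dyn}
K\text{ contains no arc of positive length.}
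\end{equation}
It does not depend on $q$, since $H_g=-iqH_p$ on $K$. We define
\begin{align*}
\cN(z,h)&=\sup_\gamma\big\|\big(h\partial_t+\Re(q(p-z))(\gamma(t))\big)^{-1}
\big\|_{L^2(\RR)\to L^2(\RR)}\,,\\
S(z)&=\sup_{\gamma,\ s\le t}\int_s^t\Re(q(z-p))\circ\gamma\,,\\
T(\epsilon)&=\sup\Big\{t-s\;:\;\int_s^tf\circ\gamma\le\epsilon
\text{ for some }\gamma\Big\}\,,\qquad r(\epsilon)=\epsilon/T(\epsilon)\,,
\end{align*}
where $\gamma$ runs over the bicharacteristics. Condition \eqref{dyn} says that
$T(\epsilon)\to0$ as $\epsilon\to0$. The main result is the following

\begin{thm}\label{t2}
Assume \eqref{prin} and \eqref{dyn}. Let $h\le\epsilon\le Mh\log(1/h)$ with $M$
arbitrary and fixed or, in the analytic case, let $h\le\epsilon\le\epsilon_0$ with
$\epsilon_0$ small and fixed. Put $T=T(\epsilon)$, $r=r(\epsilon)$,
$\mu=\epsilon/h$. Then for $h<h_0$ the disc $|z-z_0|\le r/2$ does not meet the
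spectrum of $P$, and in that disc
\begin{gather}
e^{-C\mu T^{1/3}}\le\frac{\|(P-z)^{-1}\|}{\cN(z,h)}\le e^{C\mu T^{1/3}}\,,
\label{main}\\
C^{-1}e^{-C\mu T^{1/3}}\le r\,e^{-S(z)/h}\,\|(P-z)^{-1}\|\le C\mu\,e^{C\mu T^{1/3}}\,.
\label{rate}
\end{gather}
The constants $C$ and $h_0$ are independent of $\epsilon$ and $z$. In particular,
\begin{equation}\label{atz0}
\|(P-z_0)^{-1}\|=(1+o(1))\,\cN(z_0,h)\asymp T(h)/h\,.
\end{equation}
\end{thm}

If no complete bicharacteristic lies in $K$, then \cite[Theorem 3]{DSZ} and
\cite[Theorem 1.1]{Sj10} give the bound $\OO(1/h)$ at $z_0$, and a spectrum free
disc of radius $Mh\log(1/h)$. Under \eqref{dyn}, Theorem \ref{t2} improves both by
unbounded factors. For related work see \cite{Xi} (Gevrey symbols), \cite{Ma}
(critical points of $p$), and \cite{DMM} (hypoellipticity of infinitely
degenerate models).

The \emph{order} of $\rho\in K$ is the largest $j$ such that all repeated Poisson
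brackets of $\Re(p-z_0)$ and $\Im(p-z_0)$ with at most $j$ factors vanish at
$\rho$. If the orders have a finite maximum $k$, then $z_0$ is of \emph{finite
type} $k$, and \cite[Theorem 4]{DSZ} gives
$\|(P-z_0)^{-1}\|\le Ch^{-k/(k+1)}$.\footnote{We use the numbering of the arXiv
version. That theorem is stated for the closure of $p(\{\{p,\bar p\}\ne0\})$ in
place of $\Sigma(p)$, and its proof uses $z_0\notin\Sigma_\infty(p)$. The two sets
then agree near a point of finite type, since $\{p,\bar p\}\neq0$ on a dense
subset of a neighbourhood of $K$.} Sj\"ostrand \cite{Sj10} extended this to
\begin{equation}\label{sj}
\|(P-z)^{-1}\|\le Ch^{-\frac k{k+1}}\exp\big(C|z-z_0|^{\frac{k+1}k}/h\big)
\end{equation}
for $|z-z_0|\le M(h\log\frac1h)^{k/(k+1)}$. Exact asymptotics are known in one
dimension. They are due to Bordeaux Montrieux \cite{BM} for $k=2$, and to Arnal
and Siegl \cite{AS} for Schr\"odinger operators (including radial ones).

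To state what Theorem \ref{t2} gives at such points, put
\[
A_F(s)=\|(\partial_t+F(t)-s)^{-1}\|\,,\qquad A_k=A_{t^k}\,,\qquad
A_k^*=\sup_FA_F\,,
\]
where $F$ runs over the non-negative monic polynomials of degree $k$. Thus $A_2$
is the resolvent norm of the complex Airy operator. Let $K_k$ be the set of points
of order $k$, and put $\alpha=(k!/H_g^kf)^{1/(k+1)}$ there.

\begin{thm}\label{t3}
Assume \eqref{prin}, and that $z_0$ is of finite type $k$.

{\rm(a)} For every $M$, uniformly for $|z-z_0|\le M(h\log\frac1h)^{k/(k+1)}$,
\[
\|(P-z)^{-1}\|=\big(1+\OO(h^{\frac1{4k+4}})\big)\,\cN(z,h)\,.
\]

{\rm(b)} For $\zeta\in\CC$, the limit points of
$h^{\frac k{k+1}}\|(P-z_0-h^{\frac k{k+1}}\zeta)^{-1}\|$ as $h\to0$ lie between
\[
\sup_{K_k}\alpha A_k(\alpha\Re(q\zeta))\quad\text{and}\quad
\sup_{K_k}\alpha A_k^*(\alpha\Re(q\zeta))\,.
\]
If $k=2$ or $n=1$, the limit exists and equals the first number. If $k\ge4$ and
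$n\ge2$, then $A_k^*>A_k$, and $A_k^*$ cannot be replaced by a smaller function.

{\rm(c)} In the analytic case \eqref{sj} holds in a fixed neighbourhood of $z_0$,
and there
\[
h\log\|(P-z)^{-1}\|=S(z)+\OO\big(|z-z_0|^{1+\frac4{3k}}+h\log\tfrac1h\big)\,,
\qquad\max_{|z-z_0|=s}S(z)\asymp s^{1+\frac1k}\,.
\]
\end{thm}

For $\CI$ symbols the range of $\epsilon$ in Theorem \ref{t2} cannot be enlarged,
and \eqref{dyn} cannot be omitted:

\begin{thm}\label{t4}
Assume \eqref{prin}.

{\rm(a)} Suppose that \eqref{dyn} holds, that $\epsilon(h)\to0$, and that
$\epsilon(h)/(h\log\frac1h)\to\infty$. Then there is a symbol $b=\OO(h^\infty)$ in
$\CIb$ such that $P+b^w$ has an eigenvalue in $|z-z_0|\le16\,r(\epsilon(h))$ for
all small $h$.

{\rm(b)} Suppose that \eqref{dyn} fails, but no complete bicharacteristic lies in
$K$. Then $\cN(z_0,h)=\OO(1/h)$, while for every $A$ one can choose $p_1$ so that
$\|(P-z_0)^{-1}\|\ge A/h$ for all small $h$.
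\end{thm}

Here and below the resolvent norm is $\infty$ on the spectrum.

That integrals of $f$ along the flow of $g$ control the resolvent is the idea of
Sj\"ostrand's semigroup proof \cite{Sj10}. To keep the constants we use a vector
valued FBI transform, which turns $P$ into an ordinary differential operator along
each trajectory, with pointwise error bounds.

Two cases are not settled completely. When $\mu T^{1/3}$ does not tend to $0$, we
only determine the logarithm of the norm, up to $o(\mu)$. For
$\epsilon\le Mh\log(1/h)$ this can happen only at points of infinite type. When
$K$ contains arcs, we do not find the leading term.

\section{Quantization and a vector valued FBI transform}

We refer to \cite{Zw} for the semi-classical Weyl calculus. For
$\rho=(x_0,\xi_0)$ let $W_\rho=\exp(\frac ih(\xi_0\cdot x-x_0\cdot hD))$. With
$\sigma$ denoting the symplectic form,
\begin{equation}\label{weyl}
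W_\rho^*a^wW_\rho=a(\rho+\cdot)^w\,,\qquad
W_\rho W_{\rho'}=e^{i\sigma(\rho,\rho')/2h}W_{\rho+\rho'}\,.
\end{equation}
Let $L=(|x|^2+|hD|^2)/2h-n/2$ be the number operator and $\psi_0$ its normalized
ground state. Put
\[
\Gamma=e^{-L}\,,\qquad\Theta=(1+L)^{-n}\,.
\]
Both are Hilbert--Schmidt operators, with norms independent of $h$. Our transform
sends $u$ to the $L^2(\RR^n)$ valued function $\rho\mapsto\Gamma W_\rho^*u$. As
for any Hilbert--Schmidt window $B$ (see \cite{We}),
\begin{equation}\label{moyal}
\int\|BW_\rho^*u\|^2d\rho=(2\pi h)^n\|B\|_{\rm HS}^2\|u\|^2\,.
\end{equation}
This is the isometry of the usual FBI transform, summed over the singular vectors
of $B$. We also have
\begin{equation}\label{overlap}
\begin{gathered}
\langle W_\rho\psi_0,\psi_0\rangle=e^{-|\rho|^2/4h}\,,\qquad
\|\Gamma W_\rho\psi_0\|=e^{-(1-e^{-2})|\rho|^2/4h}\,,\\
\|\Theta W_\rho\Theta\|\le C(1+|\rho|^2/h)^{-1}\,.
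\end{gathered}
\end{equation}
The identities come from the Hermite expansion of $W_\rho\psi_0$. For the
inequality, let $X_1,\dots,X_{2n}$ be the coordinates on $T^*\RR^n$, and use
$\rho_l^2W_\rho=[X_l^w,[X_l^w,W_\rho]]$ together with
$\|(X_l^w)^j\Theta\|\le Ch^{j/2}$ for $j\le2$.

The advantage of $\Gamma$ over the projection onto $\psi_0$ is the following
pointwise form of Taylor's formula.

\begin{lem}\label{l:taylor}
Let $a$ belong to a bounded subset of $\CIb$, and let $1\le\nu\le M\log(1/h)$. If
$a$ is uniformly bounded and holomorphic in a fixed tube, we allow
$1\le\nu\le c_0/h$ with $c_0$ small. For $j=0,1,2$ let $a_j$ be $a$ minus its
Taylor polynomial of degree less than $j$ at $0$. Then
\begin{equation}\label{taylor}
\|\Gamma a_j^wv\|\le C(\nu h)^{j/2}[v]\,,\qquad
[v]=\|\Gamma v\|+e^{-\nu}\|\Theta v\|\,.
\end{equation}
Moreover $\|\Gamma X_l^wv\|\le C(\nu h)^{1/2}[v]$.
\end{lem}

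\begin{proof}
Let $D$ be a fixed integer larger than $2M$ in the first case, and
$D=\lceil\nu\rceil$ in the second. Put $\Gamma_d=(L+\nu)^{d/2}\Gamma$. For
$d\le D+2$ the ratio $d/\nu$ is bounded, and
\begin{equation}\label{gd}
\|\Gamma_dX_l^wv\|\le Ch^{1/2}\|\Gamma_{d+1}v\|\,,\qquad
\|\Gamma_dv\|\le C^{d+1}\nu^{d/2}[v]\,.
\end{equation}
The first bound holds because $h^{-1/2}X_l^w$ is a combination of a creation and
an annihilation operator. The second is clear on the spectral subspace $L\le2\nu$.
On $L>2\nu$ it follows from $(1+L/\nu)^{d/2}\le C^de^{L/4}$ and
$e^{-3L/4}\le Ce^{-\nu}\Theta$. The last assertion of the lemma follows from
\eqref{gd}.

Write $a=a(0)+\sum_lX_lb_l$, where
\[
b_l=X_l^{-1}\big(a(X_1,\dots,X_l,0,\dots,0)-a(X_1,\dots,X_{l-1},0,\dots,0)\big)\,.
\]
Then we have the exact formula
\begin{equation}\label{div}
a^w=a(0)+\sum_{l\ge1}X_l^wb_l^w+hb_0^w\,,\qquad b_0=\frac i2\sum_{l\ge1}\{X_l,b_l\}\,.
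\end{equation}
Hence
\[
\|\Gamma_da^wv\|\le|a(0)|\,\|\Gamma_dv\|+Ch^{1/2}\sum_b\|\Gamma_{d+1}b^wv\|\,,
\]
where $b$ runs over $b_1,\dots,b_{2n}$ and $(h/\nu)^{1/2}b_0$.

We iterate this inequality $D$ times. In the first case all the symbols stay
bounded in $\CIb$. In the second we use sup norms on a tube
$\max_l|\Im X_l|<c$, and decrease its width by $c/2D$ at each step. By the maximum
principle $\sup|b_l|\le C\sup|a|$ for $l\ge1$. By Cauchy's inequalities
$\sup|b_0|\le CD\sup|a|$, and $(h/\nu)^{1/2}D\le C$. So each step costs a fixed
factor.

After the last step we use \eqref{gd} and $[b^wv]\le C\|\Theta v\|$. The latter
holds because $\Theta b^w\Theta^{-1}$ is bounded by a $\CIb$ seminorm of $b$,
uniformly in $h$, by the calculus after the scaling $x\mapsto h^{1/2}x$. For
$j\le2$ we obtain
\[
\|\Gamma_ja^wv\|\le C\nu^{j/2}\Big(\sum_{d<D}(C\nu h)^{d/2}[v]
+(C\nu h)^{D/2}\|\Theta v\|\Big)\le C'\nu^{j/2}[v]\,,
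\]
since $(C\nu h)^{D/2}\le e^{-\nu}$. Thus for every symbol $b$ of our class,
\[
\|\Gamma b^wv\|\le C[v]\,,\quad\|\Gamma X_l^wb^wv\|\le C(\nu h)^{1/2}[v]\,,\quad
\|\Gamma X_l^wX_{l'}^wb^wv\|\le C\nu h[v]\,.
\]
Now \eqref{taylor} follows from \eqref{div}. For $j=2$ we apply \eqref{div} also
to each $b_l$, and note that $b_l(0)=\partial_la(0)$.
\end{proof}

\section{The model operators}

From now on $z_0=0$ and $R(z)=(P-z)^{-1}$.

\subsection{Construction of the multiplier}

Reductions to a non-negative real part are also used in \cite{DSZ}, \cite{Sj10}
and \cite{Xi}. We need a global one.

\begin{lem}\label{l:mult}
If \eqref{prin} holds, there is $q\in\CIb$ satisfying \eqref{mult}.
\end{lem}

\begin{proof}
Choose $z_j\notin\Sigma(p)$ with $z_j\to0$. At $\rho\in K$ the real rank of $dp$
is one, since $0$ is not an interior point of the range. So there are a unimodular
constant $\omega$, and coordinates $(s,y)$ near $\rho$ ranging over the product of
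an interval and a ball, such that $\omega p=is+b(s,y)$ with $b$ real. Write
$b=b(0,y)+s\,c(s,y)$. Then $\Re((1+ic)\omega p)=b(0,y)$.

For large $j$ the function $y\mapsto b(\Im(\omega z_j),y)-\Re(\omega z_j)$ has no
zero, so it has a constant sign $\pm$. We cover $K$ by finitely many such charts,
and pass to a subsequence for which the signs do not depend on $j$. Letting
$j\to\infty$ we see that $q_{\rm loc}=\pm(1+ic)\omega$ satisfies
$\Re(q_{\rm loc}\,p)\ge0$.

Let $\rho'\in K$ lie in one of the charts. Then $\Re(q_{\rm loc}\,dp)=0$ at
$\rho'$. Take a curve through $\rho'$ whose image under $p$ is a regular curve
through $0$. The vector $\bar q_{\rm loc}(\rho')$ is normal to this image. After
rotation by $\omega$ the image is a graph over the imaginary axis, and the vector
becomes $\pm(1-ic)$. By the choice of sign it points to the side which does not
contain $z_j$, for large $j$. This description does not involve the chart. Hence
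at points of $K$ the different $q_{\rm loc}$ are positive multiples of each other.

A partition of unity now gives $q_0\ne0$ near $K$, with $\Re(q_0p)\ge0$. Take a
cutoff $0\le\chi\le1$ supported there and equal to $1$ near $K$, and put
$q_1=\chi q_0+(1-\chi)\bar p$. Then $\Re(q_1p)\ge(1-\chi)|p|^2$ and
$\inf|q_1|>0$, so we can take $q=q_1/|q_1|$.
\end{proof}

Since $0\le f\in\CIb$, we have $|df|\le C\sqrt f$. Consequently
\begin{equation}\label{dp}
q\,dp=i\,dg+\OO(\sqrt f+|g|)\,,
\end{equation}
and $dg\ne0$ near $K$.

\subsection{Estimates along a bicharacteristic}

We assume \eqref{dyn}, and write $f(t)$ for $f(\gamma(t))$, and so on. Arcs of a
fixed length with $\int f\to0$ would accumulate at an arc in $K$. Hence
$T(\epsilon)\to0$ as $\epsilon\to0$, and in the situation of Theorem \ref{t2} we
may take $T$ as small as we please. By compactness the supremum defining $T$ is
attained. If $\gamma(0)\in K$ then $f(t)\le Ct^2$, so
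\begin{equation}\label{scales}
\epsilon\le CT^3\,,\qquad r\le C\epsilon^{2/3}\,.
\end{equation}
Every arc of length $T$ has $\int f\ge\epsilon$. Therefore on every arc
\begin{equation}\label{super}
r(t-s)\le\epsilon+\int_s^tf\,.
\end{equation}
Put $m=f+r$. Since $f-r/2=\frac14m+\frac34(f-r)$, we get
\begin{equation}\label{damp}
\int_s^t\big(f-\Re(zq)\big)\ge\frac14\int_s^tm-\epsilon\,,\qquad|z|\le r/2\,.
\end{equation}
For such $z$ it follows that $0\le S(z)\le\epsilon$, and that $S(z)$ is attained
on an arc with $\int m\le4\epsilon$. Such an arc has length at most $4T$.

Let
\[
e(t,s)=\frac1h\exp\Big(-\frac1h\int_s^t(f-zq)\Big)\,.
\]
Let $\cE$ and $\cE_\theta$, $0\le\theta\le1/8$, be the operators on $L^2(\RR)$
with the kernels
\[
1_{s<t}\,e(t,s)\qquad\text{and}\qquad
1_{s<t}\,|e(t,s)|\exp\Big(\frac\theta h\int_s^tm\Big)\,.
\]
The operators $\cE$ and $\cE_0$ are conjugate by a unimodular function, and
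$\cN=\cN(z,h)=\sup_\gamma\|\cE_0\|$.

\begin{lem}\label{l:model}
For $|z|\le r/2$ we have, uniformly in $\gamma$,
\begin{gather}
1/(Cr)\le\cN\le8\mu r^{-1}e^{S(z)/h}\,,\label{m1}\\
\|\cE_\theta\sqrt{rm}\,\|\le8e^\mu\,,\qquad\|\cE_\theta\|\le e^{C\mu\theta}\cN\,,
\label{m2}\\
\|\cE_\theta-\cE_0\|\le C\mu\theta\,\cN\quad\text{if }\mu\theta\le1/8\,,\label{m3}\\
\|h\partial_t\cE^*\|\le C\epsilon^{2/3}\cN\,.\label{m4}
\end{gather}
\end{lem}

\begin{proof}
Divide an arc of length $T$ with $\int f\le\epsilon$ into $\lceil\mu\rceil$ equal
parts. Their length lies between $h/2r$ and $h/r$, and on one of them
$\int f\le h$. There $|e|\ge1/(Ch)$, which gives the lower bound in \eqref{m1}.
For the upper bound we apply Schur's lemma, using $h|e|\le e^{S(z)/h}$ for
$t-s\le4T$, and $h|e|\le e^{\mu-r(t-s)/4h}$ otherwise.

By \eqref{damp} the kernel of $\cE_\theta$ is at most
$h^{-1}\exp(\mu-\frac1{8h}\int_s^tm)$. Since
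$\int_{-\infty}^th^{-1}m(s)\exp(-\frac1{8h}\int_s^tm)\,ds=8$, the
Cauchy--Schwarz inequality gives
\[
|\cE_\theta(\sqrt{rm}\,\phi)(t)|^2\le
8e^{2\mu}\int_{-\infty}^t\frac rh\,e^{-r(t-s)/8h}|\phi(s)|^2ds\,.
\]
This proves the first part of \eqref{m2}. In particular
$\|\cE_{1/8}\|\le8e^\mu/r\le Ce^\mu\cN$. By H\"older's inequality
$\|\cE_\theta\|\le\|\cE_0\|^{1-8\theta}\|\cE_{1/8}\|^{8\theta}$, and the second
part follows. By convexity of the exponential, the kernel of $\cE_\theta-\cE_0$ is
at most $8\mu\theta$ times that of $\cE_{1/(8\mu)}$. This gives \eqref{m3}.

Finally $f^2+hf'\ge f^2-Ch\sqrt f\ge-Ch^{4/3}$, so
\[
\|(-h\partial_t+f)\phi\|^2=\|h\phi'\|^2+\int(f^2+hf')|\phi|^2
\ge\|h\phi'\|^2-Ch^{4/3}\|\phi\|^2\,.
\]
Hence $\|h\partial_t\cE^*\|\le1+(r+Ch^{2/3})\cN$, and \eqref{m4} follows from
\eqref{scales} and \eqref{m1}.
\end{proof}

We will also use that if the kernel of $G$ is supported in $0\le t-s\le\delta$,
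and $l>\delta$, then
\begin{equation}\label{loc}
\|G\|\le(1-\delta/l)^{-1/2}\sup_{|I|=l}\|1_IG1_I\|\,,
\end{equation}
where $I$ runs over intervals. To see this, estimate
$\|G\phi\|^2_{L^2(a+\delta,a+l)}$ in terms of $\|\phi\|^2_{L^2(a,a+l)}$, and
integrate in $a$.

\section{Proof of Theorem \ref{t2}}

We put
\[
\eta=T^{2/5}\,,\qquad\delta=T^{1/2}\,,\qquad\nu=10\mu+\log(1/T)\,.
\]
By \eqref{scales}, Lemma \ref{l:taylor} applies with this $\nu$ (and a larger
$M$). We have
\begin{equation}\label{nuh}
\nu h\le(10+\log(1/T))\,Tr=o(\eta^2)\,r\qquad\text{as }T\to0\,.
\end{equation}

\subsection{Reduction to an ordinary differential equation}

For an integral curve $\gamma$ of $H_g$, put
$W(t)=e^{i\vartheta(t)/h}W_{\gamma(t)}$, where
$\vartheta'=\frac12\sigma(\gamma,\dot\gamma)-g(\gamma)$. By \eqref{weyl},
\begin{equation}\label{transport}
h\partial_tW(t)^*=i\big(g(\gamma)+\ell_t^w\big)W(t)^*\,,\qquad
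\ell_t(X)=dg(\gamma(t))X\,.
\end{equation}
Let $\beta(t)>0$ satisfy $|\beta'|\le C\beta$. To $0\ne u\in L^2(\RR^n)$ we
associate
\[
U(t)=\beta\,\Gamma W(t)^*u\,,\quad Y(t)=\beta\,\Gamma W(t)^*(P-z)u\,,\quad
Z(t)=\beta\,\|\Theta W(t)^*u\|\,.
\]

\begin{lem}\label{l:ode}
Let $|z|\le2r$. Suppose that $|\gamma-\gamma_0|\le C\sqrt{\nu h}$ on an interval
$I$, where $\gamma_0$ is a bicharacteristic. Then on $I$, with $f,q,m,e$ taken
along $\gamma_0$ unless otherwise indicated,
\begin{equation}\label{ode}
hU'+(f-zq)U=BU+q(\gamma)Y+F\,,
\end{equation}
where $B(t)$ is an operator, $\|B\|\le\eta m$, and $\|F\|\le e^{-\nu}\sqrt{rm}\,Z$.

Let $\cU(t,s)$ be the propagator of $h\partial_t-B$. If $|z|\le r/2$ and
$[t_1-\delta,t_2]\subset I$, then
\begin{equation}\label{duh}
\Big\|U(t)-\int_{t-\delta}^te(t,s)\,\cU(t,s)\,q(\gamma(s))Y(s)\,ds\Big\|_{L^2(t_1,t_2)}
\le CTe^{-9\mu}\|Z\|_{L^2(t_1-\delta,t_2)}.
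\end{equation}
\end{lem}

\begin{proof}
Let $v=\beta W(t)^*u$, so that $[v]=\|U\|+e^{-\nu}Z$. Lemma \ref{l:taylor},
applied to $p(\gamma(t)+\cdot)$ and $p_1(\gamma(t)+\cdot)$, gives
\[
Y=(p(\gamma)-z)U+\Gamma(dp(\gamma)X)^wv+\OO(\nu h)[v]\,.
\]
We multiply by $q(\gamma)$, and use \eqref{dp} and \eqref{transport}. We have
$g(\gamma)=\OO(\sqrt{\nu h})$. Passing from $\gamma$ to $\gamma_0$ changes $f-zq$
by $\OO(\sqrt{\nu hf}+\nu h)$, and $\sqrt f$ by $\OO(\sqrt{\nu h})$. Hence
$G=hU'+(f-zq)U-q(\gamma)Y$ satisfies
\[
\|G\|\le C(\sqrt{\nu hf}+\nu h)[v]\le\eta\sqrt{rm}\,[v]\,,
\]
by \eqref{nuh}. Since $\Gamma$ is injective, $U\neq0$. We obtain \eqref{ode} with
$B=\langle\cdot,U\rangle G/(\|U\|[v])$ and $F=e^{-\nu}ZG/[v]$.

By Gronwall's lemma, for all $s,t\in I$,
\begin{equation}\label{prop}
\|\cU(t,s)-1\|\le\exp\Big(\frac\eta h\Big|\int_s^tm\Big|\Big)-1\,.
\end{equation}
We apply Duhamel's formula on $[t-\delta,t]$. By \eqref{m2} the contribution of
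$F$ has norm at most $8e^{\mu-\nu}\|Z\|=8Te^{-9\mu}\|Z\|$. By \eqref{damp} the
initial value is multiplied by an operator of norm at most
$\exp(\mu-\mu/(8\sqrt T))\le Te^{-9\mu}$. Since $\|U\|\le CZ$, this proves
\eqref{duh}.
\end{proof}

\subsection{The upper bound}

Let $|z|\le r/2$, and define the following functions on $T^*\RR^n$:
\[
v(\rho)=\|\Gamma W_\rho^*u\|\,,\quad w(\rho)=\|\Gamma W_\rho^*(P-z)u\|\,,\quad
\tilde v(\rho)=\|\Theta W_\rho^*u\|\,.
\]
By \eqref{moyal} their $L^2$ norms satisfy $\|w\|/\|v\|=\|(P-z)u\|/\|u\|$ and
$\|\tilde v\|=C\|v\|$.

Lemma \ref{l:taylor} gives $|p-z|v\le w+C\sqrt{\nu h}\,(v+e^{-\nu}\tilde v)$. Put
$\Omega=\{|p|\le C_1\sqrt{\nu h}\}$, with $C_1$ large. Outside $\Omega$ we get
$v\le\epsilon^{-1/2}w+T\tilde v$. By \eqref{scales} and \eqref{m1},
$\epsilon^{-1/2}\le C\delta\cN$. Thus
\begin{equation}\label{out}
\|v\|_{L^2(\Omega^c)}\le C\delta\cN\|w\|+CT\|v\|\,.
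\end{equation}

Now let $\gamma(t)=\exp(tH_g)\rho$, and suppose that $\gamma([0,1])$ meets
$\Omega$. Since $dg\ne0$ near $K$, there is a bicharacteristic within
$C\sqrt{\nu h}$ of $\gamma$ on $[-1,1]$. By \eqref{duh} with $\beta=1$,
\eqref{prop} and \eqref{m2},
\[
\|(1_\Omega v)\circ\gamma\|_{L^2(0,1)}\le
e^{C\mu\eta}\cN\|w\circ\gamma\|_{L^2(-\delta,1)}
+CT\|\tilde v\circ\gamma\|_{L^2(-\delta,1)}\,.
\]
For the other $\rho$ this is trivial. We take the $L^2$ norm in $\rho$. The flow
preserves volume, so
\[
\|v\|_{L^2(\Omega)}\le(1+\delta)^{1/2}\big(e^{C\mu\eta}\cN\|w\|+CT\|v\|\big)\,.
\]
With \eqref{out} this gives $\|u\|\le e^{C\mu\eta}\cN\|(P-z)u\|$. The same argument
applies to $P^*$, with the multiplier $\bar q$ and the same $T$, so $P^*-\bar z$ is
injective. Hence $P-z$ is invertible, and
\begin{equation}\label{upper}
\|R(z)\|\le e^{C\mu\eta}\cN\le Ce^{2\mu}/r\,.
\end{equation}
In view of \eqref{m1}, this proves the upper bounds in \eqref{main} and
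\eqref{rate}.

\subsection{The sharp lower bound}\label{s:beam}

We test the resolvent on Gaussian beams, that is, on superpositions of coherent
states along a bicharacteristic $\gamma$. Let $I'\subset I$ be concentric
intervals of lengths $t_0$ and $2t_0$, where $t_0$ is small and fixed, and suppose
that $\inf_{I'}f$ is small. Then $|\gamma(t)-\gamma(s)|\ge|t-s|/C$ on $I$. From now
on
\[
\beta(t)=\big(|\dot\gamma(t)|^2/4\pi h\big)^{1/4}\,,\qquad
Jb=\int_Ib(s)\beta(s)W(s)\psi_0\,ds\,,\quad b\in L^2(I)\,.
\]
Note that $J^*u=\langle U,\psi_0\rangle$.

Compose the map $u\mapsto\beta\,\Theta W(\cdot)^*u$ with its adjoint. By
\eqref{overlap} the resulting kernel has norm at most
$Ch^{-1/2}(1+|t-s|^2/h)^{-1}$. So Schur's lemma gives
\begin{equation}\label{trace}
\|U\|_{L^2(I)}+\|Z\|_{L^2(I)}\le C\|u\|\,,\qquad\|Y\|_{L^2(I)}\le C\|(P-z)u\|\,.
\end{equation}
By \eqref{weyl}, $W(t)^*W(s)=e^{i\varphi/h}W_{\gamma(s)-\gamma(t)}$, where
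\[
\varphi=\frac12\int_t^s\sigma\big(\gamma(t')-\gamma(t),\dot\gamma(t')\big)dt'
=\OO(|t-s|^3)\,.
\]
Therefore the kernel of $J^*J$ is
\begin{equation}\label{gram}
\beta(t)^2e^{-|\dot\gamma(t)|^2(t-s)^2/4h}+\OO\big(e^{-(t-s)^2/Ch}\big)\,.
\end{equation}
The first term has integral one in $s\in\RR$. It follows that
\begin{equation}\label{iso}
\|J\|\le1+Ch^{1/2}\,,\qquad
\|(J^*J-1)\phi\|_{L^2(I')}\le Ch^{1/2}\|\phi\|_{H^1(I)}\,.
\end{equation}

\begin{lem}\label{l:sharp}
If $|z|\le r/2$ and $\mu\eta\le1/8$, then $\|R(z)\|\ge(1-C\mu\eta)\cN$.
\end{lem}

\begin{proof}
Let $\cE^\delta$ be $\cE$ with its kernel restricted to $t-s\le\delta$. By
\eqref{damp} and \eqref{m1}, $\|\cE-\cE^\delta\|\le CT\cN$. By \eqref{loc} we can
choose $\gamma$ and $I'$ so that $\|1_{I'}\cE1_{I'}\|\ge(1-C\delta)\cN$. Then
$\inf_{I'}f\le Cr$, because otherwise this norm would be at most
$(\inf_{I'}f-r)^{-1}<\cN/2$. So the construction above applies.

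Let $b\in L^2(I')$, $\|b\|=1$, and $u=R(z)Jb$. By \eqref{upper},
$\|u\|\le C\cN$. We take the $\psi_0$ component of \eqref{duh}, and replace $\cU$
by $1$ using \eqref{prop}, \eqref{m3} and \eqref{trace}. This gives
\[
J^*R(z)Jb=\cE qJ^*Jb+\OO(\mu\eta\cN)\quad\text{in }L^2(I')\,.
\]
Taking adjoints and using \eqref{iso}, \eqref{m4} and \eqref{scales}, we find
\[
\|\cE q(J^*J-1)1_{I'}\|\le Ch^{-1/2}\epsilon^{2/3}\cN
=C\mu^{1/2}\epsilon^{1/6}\cN\le C\mu\eta\cN\,.
\]
Hence $\|J\|^2\|R(z)\|\ge\|1_{I'}\cE1_{I'}\|-C\mu\eta\cN$, and the lemma follows.
\end{proof}

Taking $\epsilon=h$ we get $\|R(0)\|\ge\cN(0,h)/2$. Since
$\|R(z)\|^{-1}\le\|R(0)\|^{-1}+|z|$, \eqref{m1} then shows that for every
admissible $\epsilon$,
\begin{equation}\label{triv}
\|R(z)\|\ge1/(Cr)\,,\qquad|z|\le r/2\,.
\end{equation}

It remains to prove that
\begin{equation}\label{lower}
\|R(z)\|\ge(Cr)^{-1}e^{S(z)/h-C\mu\eta}\,,\qquad|z|\le r/2\,.
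\end{equation}
Indeed, \eqref{lower} gives the lower bound in \eqref{rate}. When $\mu\eta$ is less
than a small constant, the lower bound in \eqref{main} is Lemma \ref{l:sharp}.
Otherwise it follows from \eqref{lower} and \eqref{m1}, because then
$\log(C\mu)\le C\mu^{1/6}\le C\mu\eta^{5/6}=C\mu T^{1/3}$.

\subsection{Exponential growth}\label{s:growth}

Here we prove \eqref{lower} for $\mu\le h^{-1/8}$, which covers the $\CI$ case.
For use in \S\ref{s:opt} we allow $|z|\le2r$ at first. Consider an arc
$[s_0,s_1]$, placed in the middle of $I'$, such that
\begin{equation}\label{arc}
\int_{s_0}^{s_1}m\le4\epsilon\,,\qquad
S_0=\int_{s_0}^{s_1}(\Re(zq)-f)\ge h\,,
\end{equation}
and such that no subarc gives a larger value than $S_0$. Then
$s_1-s_0\ge h/2r$ and $S_0\le8\epsilon$. By maximality, the mean value of $f$ is at
most $2r$ on every initial or terminal subarc.

Put $\tau=\kappa h/r$, where $\kappa$ is a small constant, and
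\[
y=Jb\,,\qquad b=\tau^{-1/2}1_{[s_0+2\tau,s_0+3\tau]}\,.
\]
By \eqref{scales}, $\tau^2/h\ge\kappa^2h^{-1/6}/C$. So \eqref{overlap} shows that
$Y=\beta\,\Gamma W^*y$ satisfies
\begin{equation}\label{neg}
\|Y(t)\|\le\exp(-h^{-1/7})\,,\qquad t\in I\setminus[s_0+\tau,s_0+4\tau]\,.
\end{equation}
This stays negligible after multiplication by $h^{-C}e^{C\mu}$. Let $U_{z'}$ be the
function $U$ associated with $u=R(z')y$. From \eqref{duh}, \eqref{neg},
\eqref{trace} and \eqref{upper} we get
\begin{equation}\label{causal}
\|U_{z'}\|_{L^2(s_0,s_0+\tau)}\le CTe^{-7\mu}/r\,,\qquad|z'|\le r/2\,.
\end{equation}

\begin{lem}\label{l:growth}
If $(P-z)u=y$ and $\|U\|_{L^2(s_0,s_0+\tau)}\le\kappa^2/r$, then
$\|u\|\ge(Cr)^{-1}e^{S_0/h-4\mu\eta}$.
\end{lem}

\begin{proof}
We may assume that $r\|u\|\le e^{8\mu}$. Choose $s'\in[s_0,s_0+\tau]$ with
$\|U(s')\|\le\kappa\tau^{1/2}/h$. For $t\in[s_1-\tau,s_1]$, \eqref{ode} gives
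$U(t)=h\,e(t,s')\,\cU(t,s')\,\Xi(t)$, where
\[
\Xi(t)=U(s')+\int_{s'}^te(s',s)\,\cU(s',s)(qY+F)(s)\,ds\,.
\]
By maximality $h|e(s',s)|\le C$, and by \eqref{prop} $\|\cU\|\le e^{4\mu\eta}$ on
the arc. So the contribution of $F$ is at most
\[
Ch^{-1}e^{\mu-\nu}\sqrt{r\epsilon}\,\|u\|\le C\kappa^{-1/2}T\,\tau^{1/2}/h\,.
\]
On $[s_0,s_0+4\tau]$ we have $\int m\le12\kappa h$, and hence
$h\,e(s',s)\,\cU(s',s)q(s)=q(s_0)+\OO(\kappa)$ there. The integral of $\|Y\|$ over
this interval is at most $C\tau^{1/2}$, by \eqref{trace}. By \eqref{gram} and
\eqref{neg},
\[
\int_{s'}^{s_0+4\tau}\langle Y,\psi_0\rangle\,ds
=\int_{s'}^{s_0+4\tau}J^*Jb\,ds=(1+o(1))\,\tau^{1/2}\,.
\]
Choosing first $\kappa$ and then $T$ small, we obtain
$\|\Xi(t)\|\ge\tau^{1/2}/2h$. Since $h|e(t,s')|\ge e^{S_0/h}/C$, it follows that
\[
\|U\|_{L^2(s_1-\tau,s_1)}\ge\frac\tau{Ch}\,e^{S_0/h-4\mu\eta}\,.
\]
Now \eqref{trace} completes the proof.
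\end{proof}

Let $|z|\le r/2$. If $S(z)<h$, then \eqref{lower} follows from \eqref{triv}.
Otherwise we apply \eqref{causal} and Lemma \ref{l:growth} to an arc on which
$S(z)$ is attained.

\subsection{The analytic case}

We are left with analytic symbols and $\mu\ge h^{-1/8}$. Then
$\mu\eta\ge h^{-1/120}/C$ by \eqref{scales}, so powers of $h$ can be ignored in
\eqref{lower}. By \eqref{triv} we may assume that $S(z)\ge\eta\epsilon$. We use a
complex WKB solution, as in the proof of \cite[Theorem 2$'$]{DSZ}.

Let $S(z)$ be attained on the arc $[s_0,s_1]$ of $\gamma=(x(t),\xi(t))$. By
\eqref{damp} there is $s_2>s_1$ with $\int_{s_0}^{s_2}(f-\Re(zq))=0$, and then
$\int_{s_0}^{s_2}m\le4\epsilon$. By maximality $f(s_0)\le r$. Put
$(x^0,\xi^0)=\gamma(s_0)$. After permuting the variables, and taking a Fourier
transform if necessary, we have $|\partial_{\xi_1}g(x^0,\xi^0)|\ge1/C$. By
\eqref{dp} the same holds for $p$. Write $x=(x_1,x')$. The problem
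\[
p(x,\phi'(x))=z\,,\qquad
\phi(x_1^0,x')=\xi^{0\prime}\cdot(x'-x^{0\prime})+\tfrac i2(x'-x^{0\prime})^2
\]
has a holomorphic solution with $\phi'(x^0)=\xi^0+\OO(r)$. It is uniformly bounded
in a complex ball of fixed radius about $x^0$.

Put $\zeta(t)=\phi'(x(t))-\xi(t)$, so that $\dot\zeta=g'_x+\phi''g'_\xi$. The
differentiated eikonal equation and \eqref{dp} give
$\dot\zeta=\OO(|\zeta|+\sqrt f)$. Hence
$|\zeta|\le C(r+\sqrt{T\epsilon})\le C\sqrt{T\epsilon}$ on $[s_0,s_2]$. The eikonal
equation itself gives
\[
f-zq+i\,g'_\xi\cdot\zeta=\OO(\sqrt f\,|\zeta|+|\zeta|^2)\,.
\]
Since $\frac d{dt}\Im\phi(x(t))=g'_\xi\cdot\Im\zeta$, we conclude that
\[
\Im\phi(x(t))=\int_{s_0}^t(f-\Re(zq))+\OO(T\epsilon)\,.
\]
Also $\Im\phi''_{x'x'}\ge1/2$ near $x^0$, so
\[
\Im\phi(x(t)+(0,y'))\ge\Im\phi(x(t))-CT\epsilon+|y'|^2/8\,.
\]
Thus for the open set
$\omega=\{x(t)+(0,y'):s_0<t<s_2,\ |y'|<3\sqrt\epsilon\}$ we have
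\begin{equation}\label{well}
\Im\phi\ge-CT\epsilon\ \text{ on }\partial\omega\,,\qquad
\Im\phi(x(s_1))\le-S(z)+CT\epsilon\,.
\end{equation}

We now quote the analytic WKB theorem \cite[Theorem 9.3]{Sj82}. If a holomorphic
phase solves the eikonal equation and $\partial_{\xi_1}p\ne0$, then the transport
equations with data $1$ on $x_1=x_1^0$ are solved by a symbol $\sum a_jh^j$, with
$a_j$ holomorphic near $x^0$ and $|a_j|\le C^{j+1}j^j$. Here we treat
$p_1(\cdot\,;h)$ as a parameter. The constants depend only on the bounds and
domains of $p,p_1,\phi$, and on the lower bound for $|\partial_{\xi_1}p|$.

Put $a=\sum_{j<1/Ch}a_jh^j$ and $u_1=\chi ae^{i\phi/h}$, where $\chi$ is supported
in a small ball of fixed radius and equals $1$ near $x^0$. Then, by the analytic
calculus \cite[\S4]{Sj82},
\[
e^{-i\phi/h}(P-z)u_1=\OO(e^{-1/Ch})\qquad\text{for }|x-x^0|\le1/C\,.
\]
No sign condition on $\Im\phi$ is needed for this. As $\Im\phi'$ is small, we may
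shift $\xi$ by $\int_0^1\phi'(y+t(x-y))\,dt$ in the Weyl integral, and this removes
$\phi$ from the phase. For small $\epsilon_0$ we get
$\|1_\omega(P-z)u_1\|\le1$.

There is $c>0$ such that $\|e^{-\psi/h}Pe^{\psi/h}\|\le C$ whenever $\psi$ has
Lipschitz constant at most $c$. For linear $\psi$ this follows by shifting $\xi$.
Hence $\|1_QP1_{Q'}\|\le Ce^{-c'\operatorname{dist}(Q,Q')/h}$ for cubes of side
$h$, and Schur's lemma gives the claim for $c<c'$. We take the ball above so small
that $|\Im\phi'|\le c$ on it. Let $d$ be the distance to $\partial\omega$. We use
$\psi=cd\,1_\omega$ and $\psi=cd\,1_{\omega^c}$ in the two terms of
$[P,1_\omega]=1_{\omega^c}P1_\omega-1_\omega P1_{\omega^c}$. By \eqref{well},
\[
\|(P-z)1_\omega u_1\|\le1+C\|e^{-cd/h}u_1\|\le Ce^{C\mu T}\,.
\]
On the other hand, \eqref{well} and $S(z)\ge\eta\epsilon$ show that the ball of
radius $h$ about $x(s_1)$ lies in $\omega$. Since $|a|\ge1/2$ there,
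$\|1_\omega u_1\|\ge h^{n/2}e^{S(z)/h-C\mu T}/C$. This proves \eqref{lower}, and
with it Theorem \ref{t2}.\qed

\section{Proofs of Theorems \ref{t1} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\psi$ be smooth and non-decreasing, with $\psi(s)=s$ for $s\le2E$ and $\psi$
constant for large $s$. Theorem \ref{t2} applies to $p=\psi(\xi^2)+iV$ with $z_0=E$
and $q=-i$. Here $f=V$, and the bicharacteristics are $(x-2t\xi,\xi)$ with
$\xi^2=E$.

Take Fourier multipliers $\chi,\chi_1$ supported in $\xi^2<2E$, with $\chi=1$ near
$\xi^2=E$ and $\chi_1=1$ near the support of $\chi$. Let
$Q=-h^2\Delta+iV-E$ and $R=(p^w-E)^{-1}$. Both operators being inverted are
elliptic away from $\xi^2=E$, and $\|R\|=\OO(1/h)$. Hence
$(1-\chi_1)R\chi=\OO(h^\infty)$ and $R(1-\chi)=\OO(1)$, and there is $B=\OO(1)$
with $QB=1-\chi+\OO(h^\infty)$. Thus $Q(\chi_1R\chi+B)=1+\OO(h^\infty)$, and the
same construction applies to $Q^*$. It follows that $Q^{-1}=R+\OO(1)$. Since
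$\|R\|\to\infty$, \eqref{atz0} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first check that the order of $\rho\in K$ is the least $j$ with
$H_g^jf(\rho)\ne0$ (compare \cite[\S5]{DSZ}). The order is unchanged by
non-vanishing factors \cite[\S27.2]{Ho}, so we can use brackets of $f$ and $g$.
Suppose that $H_g^if(\rho)=0$ for $i<j$, where $j\ge2$. Take symplectic coordinates
$(t,\tau,w)$ centred at $\rho$, with $g=\tau$. Since $\sqrt f$ is Lipschitz,
$f\le C(|t|^j+\tau^2+|w|^2)$. Give $t,\tau,w$ the weights $1,j-1,j/2$. Then the
Taylor series of $f$ has weight at least $j$, $g$ has weight $j-1$, and a Poisson
bracket lowers the total weight by $j$. So a bracket with at most $j$ factors has
positive weight, and vanishes at $\rho$. As $H_g^jf$ has $j+1$ factors, the claim
follows.

Thus $\max_{j\le k}|H_g^jf|\ge1/C$ on $g^{-1}(0)$. By Taylor's formula and the
equivalence of norms on polynomials, $\int_s^tf\ge(t-s)^{k+1}/C$ on short arcs. If
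$\gamma(0)\in K_k$, then $f(t)\le Ct^k$. Hence \eqref{dyn} holds, and
\[
T(\epsilon)\asymp\epsilon^{\frac1{k+1}}\,,\qquad
r(\epsilon)\asymp\epsilon^{\frac k{k+1}}\,.
\]
Part (a) follows from \eqref{main}. For (c) we use \eqref{rate} with
$\epsilon=h+C|z|^{1+1/k}$. The bound $S(z)\le C|z|^{1+1/k}$ comes from
\eqref{damp}. The reverse bound holds for $z=s\bar q(\rho)$ with $\rho\in K_k$, as
we see on an arc of length $s^{1/k}/C$ through $\rho$.

For (b) put $\lambda=h^{1/(k+1)}$ and
$F_\gamma(t)=\lambda^{-k}f(\gamma(\lambda t))$. By scaling,
\[
\lambda^k\cN(\lambda^k\zeta,h)=\sup_\gamma
\big\|\big(\partial_t+F_\gamma-\Re(\zeta q(\gamma(\lambda t)))\big)^{-1}\big\|\,.
\]
If $\gamma(0)\in K_k$, then $F_\gamma\to\alpha^{-k-1}t^k$ locally uniformly. After
the substitution $t\mapsto\alpha t$ this gives the lower bound.

By \eqref{damp} with $\epsilon=Ch$, all these inverses have kernels bounded by
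$Ce^{-(t-s)/C}$. By truncation and \eqref{loc} we can therefore restrict them to
$[0,l]$, with an error which tends to $0$ as $l\to\infty$, uniformly in $h$. On
bounded intervals $F_\gamma$ differs from its Taylor polynomial of degree $k$ by
$\OO(\lambda)$.

Consider a sequence of $h\to0$ and of bicharacteristics. After passing to a
subsequence, one of two things happens. The polynomials may tend to infinity, their
normalizations converging to a non-zero non-negative polynomial. Then the kernels
tend to $0$ in $L^2([0,l]^2)$. Or they converge to a polynomial $F\ge0$. Then
$H_g^jf(\gamma(0))=\OO(\lambda^{k-j})$ for $j<k$, so we may assume that
$\gamma(0)\to\rho\in K_k$, and $F$ has the leading coefficient
$\alpha(\rho)^{-k-1}$. This gives the upper bound.

If $k=2$, then $F$ is a translate of $\alpha^{-3}t^2$ plus a non-negative constant.
If $n=1$, then $\gamma(0)$ lies on the bicharacteristic through $\rho$, at distance
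$\OO(\lambda)$ from $\rho$, and $F$ is a translate of $\alpha^{-k-1}t^k$. In both
cases the upper bound holds with $A_k$.

Now let $n\ge2$, and let $F\ge0$ be monic of degree $k$. Take
$p=\chi p_0+1-\chi$, where $0\le\chi\le1$ is a cutoff equal to $1$ near the origin,
and
\[
p_0=i\xi_1+x_2^kF(x_1/x_2)+x_2^{k+2}+\xi_2^2+\sum_{j>2}(x_j^2+\xi_j^2)\,.
\]
Then $K=K_k=\{0\}$ and $q=\alpha=1$. On the bicharacteristic with $x_1=t$,
$x_2=\lambda$ and the other coordinates $0$, we have $F_\gamma\to F$. So all limit
points are at least $A_F(\Re\zeta)$, and $A_k^*$ is optimal.

Finally let $k\ge4$ and $F=t^{k-4}(t^2-c)^2$. We test the inverse on the
non-negative singular vectors which give $A_k(s)$. Using $e^x\ge1+x$ in the kernel
we get $A_F(s)\ge A_k(s)+c/C-Cc^2$. For small $c>0$ this shows that $A_k^*>A_k$.
\end{proof}

\section{Larger discs, and failure of the dynamical condition}\label{s:opt}

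\begin{proof}[Proof of Theorem \ref{t4}{\rm(a)}]
We claim that for $\epsilon=Mh\log(1/h)$ and small $h$,
\begin{equation}\label{big}
\sup_{|z|\le8r}\|R(z)\|\ge e^{\mu/2}/r\,.
\end{equation}
Take an arc of length $T$ with $\int f\le\epsilon$, a point $\rho$ on it, and
$z=2r\bar q(\rho)$. A subarc maximizing $\int(\Re(zq)-f)$ satisfies \eqref{arc},
with $S_0\ge(1-CT)\epsilon$. Let $y$ and $U_{z'}$ be as in \S\ref{s:growth}.

Suppose that \eqref{big} fails. Then $z'\mapsto U_{z'}$, restricted to
$(s_0,s_0+\tau)$, is holomorphic in $|z'|\le8r$, with $L^2$ norm at most
$Ce^{\mu/2}/r$. By \eqref{causal} and the three circles theorem, that norm is at
most $C\sqrt T/r$ on $|z'|=2r$. Lemma \ref{l:growth} then gives
$\|R(z)\|\ge e^{(1-o(1))\mu}/r$. This contradiction proves \eqref{big}.

By \eqref{super}, $r(\epsilon)\le2r(\epsilon')$ when $\epsilon\le\epsilon'$. Since
$M$ is arbitrary in \eqref{big}, there is $z(h)$ with
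$|z(h)|\le16\,r(\epsilon(h))$ and $\|R(z(h))\|^{-1}=\OO(h^\infty)$. For small $z$
the operator $P-z$ is Fredholm of index zero, because $0\notin\Sigma_\infty(p)$ and
$P$ is invertible. So there is a normalized $u$ with
$v=(P-z(h))u=\OO(h^\infty)$.

By ellipticity we may replace $u$ by the normalization of $\chi^wu$, where
$\chi\in\CIc$ equals $1$ near $K$. Then $u$ and $v$ remain bounded in $L^2$ after
applying any product of the $X_l^w$. By interpolation $v=\OO(h^\infty)$ in the
Schwartz space. Hence
\[
b(x,\xi)=-\int v(x+y/2)\,\overline{u(x-y/2)}\,e^{-iy\cdot\xi/h}\,dy
\]
is $\OO(h^\infty)$ in $\CIb$. Since $b^w=-\langle\cdot,u\rangle v$, we have
$(P+b^w)u=z(h)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm(b)}]
By compactness there is $T_0$ such that $\int f\ge1/C$ on every arc of length
$T_0$. Schur's lemma then gives $\cN(0,h)\le C/h$.

Let $\gamma(I)\subset K$ be a short arc. The estimates \eqref{trace} and
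\eqref{iso} did not use \eqref{dyn}, so they hold for it. Call a family
$\Phi(t)\in L^2(\RR^n)$, supported in a fixed compact subset of the interior of
$I'$, \emph{regular} if all the $L^j\partial_t^l\Phi$ are bounded uniformly in $h$.
For such $\Phi$, the dual form of \eqref{trace} gives
\[
\mathcal J\Phi=h^{-1/4}\int W(t)\Phi(t)\,dt=\OO(1)\,.
\]
On the arc $p=0$ and $q\,dp=i\,dg$. So $qW^*PW=i\ell_t^w+hG_t$, where $G_t$
preserves regularity. Indeed, after the scaling $x\mapsto h^{1/2}x$, all
derivatives of its symbol in $(t,X)$ are $\OO(1+|X|^2)$. By \eqref{transport} and
an integration by parts,
\[
P\mathcal J\Phi=h\,\mathcal J\big(\partial_t(\bar q\Phi)+\bar qG_t\Phi\big)\,.
\]
Take $u=Jb$, with a fixed normalized $b\in\CIc$ supported in the interior of $I'$.
Then $\|u\|\to1$ and $\|P^2u\|\le Ch^2$.

Suppose that $\|R(z)\|\le A/h$ for all $|z|\le A'h$. Cauchy's inequality gives
$\|R(0)^2\|\le A/(A'h^2)$, which is impossible for $A'>2CA$. So there is a bounded
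$\zeta(h)$ with $\|R(h\zeta(h))\|\ge A/h$. Replacing $p_1$ by $p_1-\zeta(h)$
completes the proof.
\end{proof}

\end{document}
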